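\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vertices of Linear Degree in the Bianconi--Barab\'asi Tree\\ with Arbitrary Fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which fitness distributions produce vertices of linear degree in the Bianconi--Barab\'asi tree. Let $g(s)$ be the upper $e^{-s}$-quantile of the fitness. The largest degree is $o(n)$ in probability if and only if $g$ is slowly varying. In particular, no bounded fitness distribution gives extensive condensation. If $g$ is not slowly varying then, along a subsequence, nearly every edge attaches to a vertex of linear degree. No regularity or moment assumption is made.

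We also show that the winner-takes-all prediction of Bianconi and Barab\'asi, which is known to fail at typical times, holds at exceptional ones. In the condensation phase with a regularly varying tail, almost surely a single vertex holds asymptotically the whole condensate along a random sequence of times.
\end{abstract}

\section{Introduction}

In the preferential attachment tree of \citet{BA}, vertices arrive one at a time and each attaches to an earlier vertex, chosen with probability proportional to its degree. \citet{BB} gave the vertices i.i.d.\ fitnesses, and made this probability proportional to degree times fitness. A fit latecomer can then overtake its elders. For some fitness distributions a positive fraction of the edges moves towards ever fitter vertices, which is called condensation.

Bianconi and Barab\'asi predicted that in this phase the winner takes all, in the sense that one vertex holds a positive fraction of the edges. \citet{GL} predicted a whole hierarchy of such vertices. However, \citet{DMM} proved that the largest degree is $o(n)$ in probability, provided that the fitness is bounded and its tail is regularly varying at the supremum. \citet{FJ} then found a different attachment rule, based on choice, in which ever fitter vertices do reach linear degree. They pointed out that for the Bianconi--Barab\'asi model itself the question was open outside the regularly varying case.

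In this article we answer the question for every fitness distribution on $(0,\infty)$, bounded or not. Informally, the largest degree is $o(n)$ in probability precisely when the best fitness among $n^2$ vertices is asymptotically no better than the best among $n$. This includes all bounded distributions, and also unbounded ones with very light tails. For exponential, log-normal and Pareto fitnesses the opposite happens: nearly all edges attach to vertices of linear degree.

We then return to the setting of \citet{DMM}, and show that their convergence in probability is not almost sure convergence. In fact the upper limit of the largest degree, divided by $n$, is almost surely the entire mass of the condensate. So the winner does take all, infinitely often.

The main obstacle is that, when the model is embedded in continuous time and condensation occurs, there is no Malthusian parameter. For a general fitness distribution the growth may be very irregular, and may even explode. We make no attempt to find the rate of growth. We prove instead that the logarithm of the population size is approximately convex, and combine this with a coupling that moves one vertex, together with its descendants, through the birth order.

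\subsection{Condensation and large degrees}
\label{sec:background}

Write $\deg_n(u)$ for the degree of the vertex $u$ when $n$ vertices are present, $F_u$ for its fitness, and $F$ for a generic fitness. Set
\[
\Delta_n=\max_{u\le n}\deg_n(u),\qquad Z_n=\sum_{u\le n}F_u\deg_n(u).
\]
The following is the definition of \citet{FJ}, with the location of the condensate left unspecified so that it also applies to unbounded fitness.

\begin{defn}
\emph{Extensive condensation} occurs if $\liminf_{n}\E[\Delta_n/n]>0$.
\end{defn}

Condensation was first established by \citet{BCDR}, using P\'olya urns. We will use it in the form given by Theorem 2.4 of \citet{DO}. Suppose that $F$ has essential supremum $1$, and let
\[
\rho=\E\Big[\frac{F}{1-F}\Big]\in(0,\infty].
\]
Then $Z_n/n$ converges almost surely to a constant $\lambda^*$, where $\lambda^*>1$ if $\rho>1$ and $\lambda^*=1$ otherwise. If $\rho<1$ then, almost surely, we have the weak convergence
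\begin{equation}\label{eq:DO}
\frac1n\sum_{u\le n}\deg_n(u)\,\delta_{F_u}\;\to\;\frac{\P[F\in df]}{1-f}+(1-\rho)\,\delta_1 .
\end{equation}
Thus the condensate consists of about $(1-\rho)n$ half-edges. Equation \eqref{eq:DO} does not say how many vertices share them.

\citet{DMM} obtained their result from a Poisson limit for the vertices born in a suitable window of time, and the scaling in this limit relies on regular variation. \citet{MMS} proved Poisson limits for smooth bounded distributions in the Gumbel domain of attraction. They assume purely exponential growth of the population, which fails when $\rho<1$.

For unbounded fitness, see \citet{Iyer} on degree distributions, and \citet{IL} on the infinite trees that arise from explosive branching processes. The largest degree is well understood when fitness is added to the degree, rather than multiplied by it \citep{LO}. In that model the total weight does not depend on where the edges have gone, whereas here $Z_n$ does.

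\section{Results on the Bianconi--Barab\'asi tree}
\label{sec:results}

Let $F$ be any non-constant random variable with values in $(0,\infty)$, and let $(F_u)_{u\in\N}$ be i.i.d.\ copies of $F$.

\begin{defn}
The tree $\mc G_n$ has vertices $1,\ldots,n$ and root $1$. We set $\deg_n(u)$ to be one plus the number of children of $u$ in $\mc G_n$, so the root has a spare half-edge. Given $\mc G_n$ and the fitnesses, the vertex $n+1$ becomes a child of $u\le n$ with probability $F_u\deg_n(u)/Z_n$.
\end{defn}

For $s>0$ let
\[
g(s)=\inf\{x : \P[F>x]\le e^{-s}\},\qquad\text{so that}\qquad \P[F>g(s)]\le e^{-s}\le\P[F\ge g(s)].
\]
The function $g$ is positive and non-decreasing. It is therefore slowly varying at infinity if and only if $g(2s)/g(s)\to1$. Our main result is the following criterion.

\begin{theorem}\label{thm:criterion}
We have $\Delta_n/n\to0$ in probability if and only if $g(2s)/g(s)\to1$ as $s\to\infty$. In particular, extensive condensation does not occur for any bounded $F$.
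\end{theorem}

When the criterion fails, vertices of linear degree not only exist but receive nearly all of the edges.

\begin{theorem}\label{thm:extensive}
Let $0<a<b<1$, and let $\mc N\subseteq\N$ be an infinite set such that
\begin{equation}\label{eq:gap}
\limsup_{n\to\infty,\,n\in\mc N}\frac{g(a\log n)}{g(b\log n)}<1-b.
\end{equation}
Then
\begin{equation}\label{eq:complete}
\lim_{\eps\to0}\;\limsup_{n\to\infty,\,n\in\mc N}\;\frac1n\,\E\Big[\sum_{u\le n}(\deg_n(u)-1)\1_{\{\deg_n(u)\le\eps n\}}\Big]=0 .
\end{equation}
In particular, $(n/\Delta_n)_{n\in\mc N}$ is tight.
\end{theorem}

The last claim holds because the sum in \eqref{eq:complete} equals $n-1$ when $\Delta_n\le\eps n$.

\begin{cor}\label{cor:extensive}
If $\liminf_{s\to\infty}g(Ks)/g(s)>1$ for some $K>1$, then \eqref{eq:complete} holds with $\mc N=\N$ and extensive condensation occurs. Consequently, if $g(2s)/g(s)$ has a limit in $[1,\infty]$, then extensive condensation occurs if and only if this limit exceeds $1$.
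\end{cor}

To deduce the corollary, take $b$ small and $a=b/K$. For example, extensive condensation occurs if $\P[F>x]=\exp(-x^p)$, for any $p>0$, but not if $\P[F>x]=\exp(1-e^x)$.

\begin{remark}\label{rem:subseq}
Both behaviours can occur for the same $F$, along different subsequences. Let $F$ take the values $1,2,4,\ldots$, so that $g$ is not slowly varying, and choose its distribution inductively. Once the law of $F\wedge2^k$ is fixed, Theorem \ref{thm:criterion} gives $n_k>n_{k-1}$ such that $\E[\Delta_{n_k}/n_k]\le1/k$ in the tree with fitness $F\wedge 2^k$. Now choose $0<\P[F>2^k]\le1/(kn_k)$. In the tree with fitness $F$ we then have $\E[\Delta_{n_k}/n_k]\le2/k$.
\end{remark}

Our final result shows that convergence in probability cannot be replaced by almost sure convergence in Theorem \ref{thm:criterion}.

\begin{theorem}\label{thm:io}
Suppose that $F$ has essential supremum $1$, that $\rho<1$, and that $\P[F>1-\eps]$ is regularly varying as $\eps\to0$, with index $\alpha>0$. Then, almost surely,
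\[
\liminf_{n\to\infty}\frac{\Delta_n}{n}=0\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\Delta_n}{n}=1-\rho .
\]
\end{theorem}

We set up two couplings in Section \ref{sec:couplings} and outline the proofs in Section \ref{sec:outline}. Theorems \ref{thm:criterion}, \ref{thm:extensive} and \ref{thm:io} are proved in Sections \ref{sec:criterion}, \ref{sec:extensive} and \ref{sec:io}. The letters $c,C$ denote positive constants that may change from line to line. A constant is called absolute if it depends on no parameter, including the law of $F$.

\subsection{Couplings}
\label{sec:couplings}

\subsubsection{Coupling to a branching process}

We use the embedding of \citet{AK}, in the same way as \citet{DMM}. Give each node of the Ulam--Harris tree an independent mark $(F,Y)$, where $Y$ is a rate one Yule process started from $1$ and independent of $F$. The root is born at time $0$. An individual with mark $(F,Y)$ has degree $Y(Ft)$ at age $t$, and has a child whenever its degree increases. Recall that $Y(t)$ is geometric with mean $e^t$.

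Label the individuals $1,2,\ldots$ in order of birth, write $0=\tau_1<\tau_2<\cdots$ for their birth times, and let $N(t)$ be the number born by time $t$. The first $n$ individuals form a copy of $\mc G_n$, and the variables $Z_n(\tau_{n+1}-\tau_n)$ are i.i.d.\ standard exponentials. We allow the possibility that $\sup_n\tau_n<\infty$. If $F$ has essential supremum $1$, then $Z_n/n\to\lambda^*\geq1$ gives that, almost surely,
\begin{equation}\label{eq:tau}
\tau_n\sim\frac{\log n}{\lambda^*}\qquad\text{and}\qquad\sup_{u\le v}\big(\tau_v-\tau_u-2\log(v/u)\big)<\infty .
\end{equation}

The \emph{clan} of a vertex consists of that vertex and all its descendants, with their marks. We will often use the branching property: if a vertex is selected without inspecting its clan, then its clan is a copy of the whole process, independent of all marks outside it. In particular, the marks $(F_u,Y_u)_{u\in\N}$, listed in order of birth, are i.i.d.

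Let $\theta_k$ be the age at which an individual has its $k$th child. Then
\[
\E[e^{-f\theta_k}\mid F]=\pi_k(f/F),\qquad\text{where}\qquad\pi_k(z)=\prod_{i=1}^k\Big(1+\frac zi\Big)^{-1}.
\]
We note the elementary facts
\begin{equation}\label{eq:pi}
\pi_k(z)\sim\Gamma(1+z)k^{-z},\qquad \pi_k(z)\le\Big(\frac nk\Big)^z\pi_n(z)\ \ (k\le n),\qquad \sum_{k\ge1}\pi_k(z)=\frac1{z-1}\ \ (z>1).
\end{equation}
The next lemma collects two standard kinds of estimate. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:growth}
Let $p\in\N$.
\begin{enumerate}
\item Let $H\ge0$ be a non-decreasing jump process with jumps at most $J$ and drift at most $\lambda H$. With probability at least $1-2^{-p}$, we have $H(t)\le2(H(0)+pJ)e^{\lambda t}$ for all $t\ge0$.
\item Let $A$ be a counting process with jump rate at least $xA$. With probability at least $1-2e^{-p/8}$, we have $A(t+h)\ge e^{xh-4}A(t)$ whenever $A(t)\ge p$ and $h\ge0$. If the rate is exactly $xA$, then on the same event $A(t+h)\le e^{xh+4}A(t)$ for all such $t,h$.
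\end{enumerate}
\end{lemma}

By part 1, the i.i.d.\ variables $\xi_u=\sup_te^{-t}Y_u(t)$ have exponential tails, so $\xi_u=O(\log u)$ almost surely. Next, with probability at least $1-e^{-\sqrt j/8}$, at least $\sqrt j/2$ of the first $j$ vertices have fitness at least $g(\frac12\log j)$. Their total degree at time $\tau_l$ is at most $2l$. By part 2 there are therefore absolute constants $c,C$ such that, for $j\geq 2$, with probability at least $1-Ce^{-c\sqrt j}$,
\begin{equation}\label{eq:fit}
\exp\big(g(\tfrac12\log j)(\tau_l-\tau_j)\big)\le \frac{Cl}{\sqrt j}\qquad\text{for all }l\ge j .
\end{equation}

\subsubsection{Grafting a clan}

Take a second, independent, copy of the branching process. Write $\wt F$ for the fitness of its root, $D(t)$ for the degree of its root at time $t$, and $\wt\tau_n$ for the birth time of its $n$th vertex. For $u\le2n$ define
\[
W_u=D\big((\tau_{2n}-\tau_u)\wedge\wt\tau_n\big).
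\]
We suppress the dependence on $n$. The same copy is used for every $u$, so $W_u$ is non-increasing in $u$. The following lemma lets us use $W_u$ in place of the degree of $u$.

\begin{lemma}\label{lem:graft}
We have $\sum_{u\le2n}\E[W_u]\le6n$. Moreover, for $u\le n$, $y\geq0$ and any non-decreasing function $\phi\ge0$,
\begin{equation}\label{eq:graft}
\E\big[\phi(\deg_n(u))\1_{\{F_u>y\}}\big]\le\E\big[\phi(W_u)\1_{\{\wt F>y\}}\big]+\phi(n)\,\P[F>y]\,\frac{1+\log u}{u}.
\end{equation}
\end{lemma}

\begin{proof}
Remove the clan of $u$ and graft the second copy in its place. By the branching property the grafted process has the law of the original, and the root of the copy is its $u$th vertex. This vertex has degree $W_u$ at time $t_u=\tau_{2n}\wedge(\tau_u+\wt\tau_n)$. At that time the grafted process has at most $3n$ vertices. Hence $\E[W_u]\le\E[\deg_{3n}(u)]$, and summing over $u$ gives the first claim.

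Call $u$ \emph{heavy} if more than $n$ vertices of the original tree $\mc G_{2n}$ belong to its clan. If $u$ is not heavy then the grafted process has at least $n$ vertices at time $t_u$: outside the clan if $t_u=\tau_{2n}$, and inside it otherwise. So in this case the degree of $u$ in the grafted tree of size $n$ is at most $W_u$. It is at most $n$ in any case. Being heavy is independent of $\wt F$, so it remains to show that $\P[u\text{ is heavy}]\le(1+\log u)/u$.

Condition on the history up to time $\tau_u$, including $F_u$. A vertex of degree $d$ reproduces like $d$ independent vertices of degree one. The future is therefore a superposition of independent branching processes, one for each half-edge, whose roots have the fitnesses of the corresponding vertices. Pick one half-edge of each vertex $i\le u$, and let $T_i$ be the time its process needs to produce $n$ births. Fewer than $2n$ births occur during $(\tau_u,\tau_{2n}]$, so if $u$ is heavy then $T_u<T_i$ for all $i<u$.

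Raising the fitness of a root makes every birth earlier, so $T_i$ is stochastically smaller than $T_u$ when $F_i\ge F_u$. The conditional probability that $u$ is heavy is thus at most $1/\#\{i\le u:F_i\ge F_u\}$. By exchangeability, the mean of this quantity is at most $\frac1u\sum_{r\le u}\frac1r$.
\end{proof}

\subsection{Outline of proofs}
\label{sec:outline}

Suppose that the population grows at rate $r$ around time $\tau_u$. If we graft a clan whose root has fitness $f$, then $W_u\approx e^{f(\tau_{2n}-\tau_u)}$ varies with the position $u$ like $u^{-f/r}$. The key question is whether $f/r$ is close to $1$.

If $g$ is slowly varying then $r$ is close to the largest fitness present, so $W_u$ decays hardly faster than $1/u$. If $W_u\ge\eps n$ at some position, then the divergence of the harmonic series makes $\sum_uW_u$ much larger than $n$. By Lemma \ref{lem:graft} this must be rare.

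Under \eqref{eq:gap}, the vertices that matter have $f/r$ bounded away from $1$. The sum $\sum_uW_u$ is then dominated by the earliest positions, where $W_u$ has reached its cap $D(\wt\tau_n)$. This cap could be much smaller than $n$, because a vertex can be overwhelmed by its own descendants. We find a deterministic fitness $f_n$ such that the cap is of order $n$ above $f_n$, while vertices below $f_n$ receive few edges in total. In both cases, our information about $r$ comes from the convexity estimate in Proposition \ref{prop:convex}.

For Theorem \ref{thm:io}, we show that the chance that $v$ is fit enough to dominate all later vertices, at a suitable time, is at least of order $e^{-\tau_v}/\sum_{u\ge v}e^{-\tau_u}$. The terms of a convergent positive series, divided by its tails, always have infinite sum. Such vertices therefore appear infinitely often.

\section{Proof of Theorem \ref{thm:criterion}}
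\label{sec:criterion}

The next proposition is used in all three proofs. In words: if the population has grown faster than rate $\lambda$, then it must continue to grow at rate at least $x$, where $x$ is slightly smaller than $\lambda$. For $0<x<\lambda$ set
\[
\rho(x,\lambda)=\E\Big[\frac{F}{\lambda-F}\1_{\{F\le x\}}\Big],\qquad B=\frac{2\lambda}{(\lambda-x)(1-\rho(x,\lambda))}.
\]

\begin{prop}\label{prop:convex}
There are absolute constants $C_0,C,c$ with the following property. Let $0<x<\lambda\le2x$ satisfy $\P[F>x]>0$ and $\rho(x,\lambda)<1$, and let $j\le n$. With probability at least $1-Cne^{-c\sqrt j}$,
\begin{equation}\label{eq:convex}
k\le C_0\Big(Bj\,e^{\lambda(\tau_k-\tau_j)}+l\,e^{-x(\tau_l-\tau_k)}\Big)\qquad\text{for all }j\le k\le l\le n .
\end{equation}
\end{prop}

It is important that the second term does not contain $B$. Note also that if $x\to\infty$ with $\lambda/x$ fixed, then $\rho(x,\lambda)\to0$ by bounded convergence, so $B$ stays bounded.

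\begin{proof}[Proof of Theorem \ref{thm:criterion}, subject to Proposition \ref{prop:convex} and Theorem \ref{thm:extensive}]
If $g$ is not slowly varying, there are $b\in(0,\frac12)$ and $s_k\to\infty$ with $g(s_k)/g(2s_k)\le1-2b$. Then \eqref{eq:gap} holds with $a=b/3$ and $\mc N=\{\lceil e^{2s_k/b}\rceil:k\in\N\}$. By Theorem \ref{thm:extensive}, $\Delta_n/n$ does not tend to zero in probability.

Now let $g$ be slowly varying. If $F$ is bounded, rescale it to have essential supremum $1$. If also $\rho>1$, then \eqref{eq:tau} gives $\Delta_n\le e^{\tau_n}\max_{u\le n}\xi_u=o(n)$ almost surely. Two cases remain:
\begin{itemize}
\item $F$ is bounded and $\rho\le1$, in which case we set $\gamma_u=1$;
\item $F$ is unbounded, in which case we set $\gamma_u=g(4\log u)$.
\end{itemize}
In both cases $F$ has no atom at its essential supremum, $\P[F>\gamma_u]\le u^{-4}$, and $g(\delta\log u)\sim\gamma_u$ for each $\delta>0$. Fix $\eps,\eta\in(0,\frac12)$.

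\medskip\noindent\emph{Step 1: the population grows at nearly the top rate.} Define
\[
E_u=\big\{(1-\eta)\gamma_u(\tau_l-\tau_u)\le\log(2C_0l/u)\text{ for all }u\le l\le u^2\big\}.
\]
We claim that $\sum_uu\,\P[E_u^c]<\infty$. Take $x=(1-\eta)\gamma_u$ and $\lambda=(1-\eta')\gamma_u$, with $\eta'\in(0,\eta)$ fixed. In the unbounded case any such $\eta'$ makes $B$ bounded for large $u$. In the bounded case $\rho(1-\eta,1)<\rho\le1$, so the same is true once $\eta'$ is small enough.

Let $j=\lceil u^{\eta'/4}\rceil$. Since $g(\frac12\log j)\sim\gamma_u$, for large $u$ the bound \eqref{eq:fit} implies $e^{\lambda(\tau_u-\tau_j)}\le u^{1-\eta'/2}$, and hence $C_0Bje^{\lambda(\tau_u-\tau_j)}\le u/2$. Now \eqref{eq:convex}, with $k=u$ and $n=u^2$, implies $E_u$. Thus $\P[E_u^c]\le Cu^2e^{-c\sqrt j}$ for large $u$, which proves the claim.

\medskip\noindent\emph{Step 2: reduction to the grafted clan.} For each fixed $u$ we have $\deg_n(u)/n\to0$ almost surely. Indeed, if $\sup_n\tau_n<\infty$ then $\deg_n(u)$ stays bounded. Otherwise $\deg_n(u)/\deg_n(v)\to0$, where $v$ is the first vertex fitter than $u$, because $e^{-t}Y(t)$ has a positive finite limit.

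Suppose next that $F_u\le g(\frac12\log u)$ and that \eqref{eq:fit} holds with $j=u$. Then $\deg_n(u)\le C\xi_un/\sqrt u$. Hence
\[
\P\big[\deg_n(u)\ge\eps n,\ F_u\le g(\tfrac12\log u)\big]\le Ce^{-c\eps\sqrt u}.
\]
For larger fitnesses we use \eqref{eq:graft} with $\phi=\1_{[\eps n,\infty)}$ and $y=g(\frac12\log u)$. Let $V$ be the number of $u\le2n$ with $W_u\ge\eps n$, so that $W_u\ge\eps n$ if and only if $u\le V$. For each fixed $u_0\geq2$ we obtain, as $n\to\infty$,
\begin{equation}\label{eq:reduce}
\P[\Delta_n\ge\eps n]\le o(1)+\sum_{u\ge u_0}\Big(Ce^{-c\eps\sqrt u}+\frac{1+\log u}{u^{3/2}}\Big)+\E\big[V\1_{\{V\ge u_0\}}\big].
\end{equation}

\noindent\emph{Step 3: the harmonic series.} Let $K=\lceil e^{1/\eta}\rceil$ and $u_0\ge K$. Let $G$ be the event that $V\ge u_0$, that $E_V$ occurs, that $\wt F\le\gamma_V$, and that $D$ satisfies part 2 of Lemma \ref{lem:growth} with $x=\wt F$ and $p=\lceil\sqrt n\rceil$. Then
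\begin{equation}\label{eq:notG}
\E\big[V\1_{\{V\ge u_0\}\setminus G}\big]\le\sum_{u\ge u_0}u\big(\P[E_u^c]+u^{-4}\big)+4ne^{-\sqrt n/8}.
\end{equation}
On $G$, for $V\le l\le KV$ we have
\[
\wt F(\tau_l-\tau_V)\le\frac{\log(2C_0l/V)}{1-\eta}\le\log(l/V)+C,
\]
where $C$ is absolute because $\eta\log K\le2$. Also $D(\tau_{2n}-\tau_V)\ge\eps n$, and $D$ needs time at least $(\log(\eps n/p)-4)/\wt F$ to grow from $p$ to $\eps n$. So, for large $n$, each such $l$ satisfies $\tau_l<\tau_{2n}$ and $D(\tau_{2n}-\tau_l)\ge p$. It follows that
\[
D(\tau_{2n}-\tau_l)\ge e^{-\wt F(\tau_l-\tau_V)-4}\,\eps n\ge c\,\eps nV/l .
\]
Since $D(\wt\tau_n)\ge W_V\ge\eps n$, the same lower bound holds for $W_l$. Summing over $l$, on $G$ we have
\[
\sum_{l\le2n}W_l\ge c\,\eps nV\log K\ge c\,\eps nV/\eta ,
\]
with $c$ absolute. Lemma \ref{lem:graft} now gives $\E[V\1_G]\le6\eta/(c\eps)$. Insert this and \eqref{eq:notG} into \eqref{eq:reduce}. Letting $n\to\infty$, then $u_0\to\infty$, and then $\eta\to0$ completes the proof.
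\end{proof}

\subsection{Proof of Proposition \ref{prop:convex}}

Shift time so that $\tau_j=0$, and set $p=\lceil\sqrt j\rceil$. Call a vertex \emph{fast} if its fitness exceeds $x$, and \emph{slow} otherwise. Let $\sigma_1<\sigma_2<\cdots$ be the positive times at which a fast vertex has a child. There are infinitely many, because $\P[F>x]>0$ and slow vertices alone cannot cause explosion. Let $A(t)=\#\{i:\sigma_i\le t\}$.

The process $A$ grows at rate at least $x$. We will show that $N$ is approximately a convolution of $A$ with a positive measure, and convolution preserves such growth.

\medskip\noindent\emph{Step 1: decomposition.} Cut the edges created at the times $\sigma_i$. Let $X_0(t)$ be the size at time $t$ of the component containing $1,\ldots,j$. Let $X_i(t)$ be the size at time $\sigma_i+t$ of the component whose root is born at $\sigma_i$, with $X_i(t)=0$ for $t<0$. For $0\le t\le\tau_n$ we have
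\[
N(t)=X_0(t)+\sum_{i=1}^nX_i(t-\sigma_i).
\]
The first $i-1$ components do not meet the clan born at $\sigma_i$. By the branching property, the paths $X_1,X_2,\ldots$ therefore have a common law, and $X_i$ is independent of $(\sigma_1,\ldots,\sigma_i,X_1,\ldots,X_{i-1})$.

Put $w(f)=\frac{f}{\lambda-f}\1_{\{f\le x\}}$. For any one component, define
\[
H=\sum_{v}\big(w(F_v)\deg(v)+1-\rho(x,\lambda)\big),
\]
where the sum is over its vertices. The component grows when a slow vertex $v$ has a child, which happens at rate $F_v\deg(v)$. The resulting jump of $H$ is at most $J=2\lambda/(\lambda-x)$, and has mean $w(F_v)+1$. Since $f(w(f)+1)=\lambda w(f)$ for $f\le x$, the drift of $H$ is at most $\lambda H$.

Initially $H\le jJ$ for the component counted by $X_0$, and $H\le J$ for the others. The size of a component is at most $H/(1-\rho(x,\lambda))$. By Lemma \ref{lem:growth}, outside an event of probability $(n+1)2^{-p}$,
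\begin{equation}\label{eq:comp}
X_0(t)\le4Bje^{\lambda t}\quad\text{and}\quad X_i(t)\le4Bpe^{\lambda t}\qquad\text{for all }t\ge0,\ 1\le i\le n.
\end{equation}
The fast vertices have total degree at least $A$, so $A$ jumps at rate at least $xA$. Hence, outside an event of probability $2e^{-p/8}$,
\begin{equation}\label{eq:A}
A(t)\le p+e^{4-xh}A(t+h)\qquad\text{for all }t\in\mathbb R,\ h\ge0 .
\end{equation}

\noindent\emph{Step 2: concentration.} Fix deterministic times $0\le s\le t$ and let $b=4Bpe^{\lambda s}$. Set $m(r)=\E[X_1(r)\wedge b]$ and
\[
S(r)=\sum_{i=1}^n\big(X_i(r-\sigma_i)\wedge b\big),\qquad \bar S(r)=\sum_{i=1}^nm(r-\sigma_i).
\]
Any $[0,1]$-valued random variable $\zeta$ satisfies $\E[e^\zeta]\le e^{2\E[\zeta]}$ and $\E[e^{-\zeta}]\le e^{-\E[\zeta]/2}$. We apply this to the terms of $S/b$ in turn, using the independence from Step 1. It follows that $\exp((S(s)-2\bar S(s))/b)$ and $\exp((\frac12\bar S(t)-S(t))/b)$ have mean at most $1$. So, outside an event of probability $2e^{-p}$,
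\begin{equation}\label{eq:conc}
S(s)\le2\bar S(s)+pb,\qquad\bar S(t)\le2S(t)+2pb .
\end{equation}
From now on assume \eqref{eq:comp} and \eqref{eq:A}, and assume \eqref{eq:conc} for all $s\le t$ in the grid $\{i/x: i\in\mathbb Z,\ 0\le i\le2\log n+2\}$. This has probability at least $1-Cne^{-c\sqrt j}$.

\medskip\noindent\emph{Step 3: convolution.} Let $s\le t\le\tau_n$ be grid points. For $r\le\tau_n$ we have $\bar S(r)=\int A(r-y)\,dm(y)$, where $dm$ is a positive measure on $[0,\infty)$ of mass at most $b$. By \eqref{eq:A},
\[
\bar S(s)\le pb+e^{4-x(t-s)}\bar S(t).
\]
By \eqref{eq:comp} we have $N(s)=X_0(s)+S(s)$, and clearly $S(t)\le N(t)$. Using \eqref{eq:conc} and $pb\le16Bje^{\lambda s}$, we obtain
\begin{equation}\label{eq:grid}
N(s)\le CBje^{\lambda s}+Ce^{-x(t-s)}N(t),
\end{equation}
with $C$ absolute.

Finally, let $j\le k\le l\le n$. We may assume that $\lambda\tau_k\le\log n$ and $x(\tau_l-\tau_k)\ge2$, since otherwise \eqref{eq:convex} holds trivially for $C_0\ge e^2$. Let $s$ be the first grid point not below $\tau_k$. Let $t$ be the last grid point not above $\tau_l\wedge(\tau_k+(\log n+2)/x)$. Then $s\le t$ and $k\le N(s)\le N(t)\le l$. Moreover,
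\[
e^{\lambda s}\le e^{2}e^{\lambda\tau_k},\qquad e^{-x(t-s)}\le e^2e^{-x(\tau_l-\tau_k)}+1/n .
\]
Substituting these into \eqref{eq:grid} gives \eqref{eq:convex}. \qed

\section{Proof of Theorem \ref{thm:extensive}}
\label{sec:extensive}

Throughout this section we assume \eqref{eq:gap}, which forces $F$ to be unbounded, and $n\to\infty$ within $\mc N$. Fix $M>1$. For $n>M$, let $f_n$ be the unique solution of
\begin{equation}\label{eq:fn}
n\,\E[e^{-f_n\theta_n}]=n\,\E[\pi_n(f_n/F)]=M .
\end{equation}
Choose $z$ strictly between the two sides of \eqref{eq:gap}. Then
\[
n\,\E\big[\pi_n\big(zg(b\log n)/F\big)\big]\ge n^{1-b}\pi_n(z)\to\infty,
\]
so $f_n\ge zg(b\log n)$ for large $n$. Hence $f_n\to\infty$, and there is $\kappa\in(0,a/2]$, not depending on $M$, such that $f_n\ge(1+\kappa)g(a\log n)$ for large $n$. For such $n$,
\begin{equation}\label{eq:rare}
\P\big[F>f_n/(1+\kappa)\big]\le n^{-2\kappa}.
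\end{equation}
We treat the vertices on either side of $f_n$ separately.

\begin{prop}\label{prop:low}
We have $\displaystyle\limsup_{n}\frac1n\,\E\Big[\sum_{u\le n}(\deg_n(u)-1)\1_{\{F_u\le f_n\}}\Big]\le\frac{7}{\sqrt M}$.
\end{prop}

\begin{prop}\label{prop:high}
We have $\displaystyle\lim_{\eps\to0}\limsup_{n}\frac1n\,\E\Big[\sum_{u\le n}(\deg_n(u)\wedge\eps n)\1_{\{F_u>f_n\}}\Big]=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:extensive}, subject to Propositions \ref{prop:low} and \ref{prop:high}]
Together, the propositions bound the left side of \eqref{eq:complete} by $7/\sqrt M$. Now let $M\to\infty$.
\end{proof}

\subsection{Vertices below the threshold}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We first find a vertex that outruns growth at rate $f_n$. Let $R=ne^{-f_n\theta_n}/\sqrt M$, and let $R_k$ be the same quantity computed from the mark of the vertex $k$. The $R_k$ are i.i.d., at most $n$, and have mean $\sqrt M$. Therefore
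\[
\sum_{n^\kappa\le k\le n}\P[R_k\ge k]\ge\sqrt M-\E[R\wedge(n^\kappa+1)].
\]
Splitting according to whether $F>f_n/(1+\kappa)$, and using \eqref{eq:rare}, the last expectation is at most $(n^\kappa+1)n^{-2\kappa}+n\pi_n(1+\kappa)=o(1)$. So, with probability at least $1-e^{-\sqrt M}-o(1)$, some $k\in[n^\kappa,n]$ has $R_k\ge k$. The tree reaches size $n$ before $k$ has $n$ children, so this $k$ satisfies
\begin{equation}\label{eq:outrun}
k\,e^{f_n(\tau_n-\tau_k)}\le n/\sqrt M .
\end{equation}

Apply part 1 of Lemma \ref{lem:growth}, from time $\tau_k$ and with $p=k$, to the total degree of the vertices $u\le k$ with $F_u\le f_n$. Apply also Proposition \ref{prop:convex} with $j=k$, $\lambda=f_n$ and $x=f_n/(1+\kappa/2)$. With probability $1-o(1)$ both conclusions hold for every $k\in[n^\kappa,n]$, and so for our random $k$.

The first conclusion and \eqref{eq:outrun} show that the vertices $u\le k$ contribute at most $6n/\sqrt M$ to the sum in the proposition. The second shows that, for $k\le u\le n$,
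\[
u\le C_0\big(Bne^{-f_n(\tau_n-\tau_u)}+ne^{-x(\tau_n-\tau_u)}\big)\le Cne^{-x(\tau_n-\tau_u)} .
\]
Thus the vertices $u>k$ contribute at most
\[
\sum_{u\le n}\Big(Y_u\big(\tfrac{F_u}{x}\log\tfrac{Cn}{u}\big)-1\Big)\1_{\{F_u\le f_n\}},
\]
an expression that involves only the i.i.d.\ marks. Its mean, divided by $n$, is
\[
\E\Big[\1_{\{F\le f_n\}}\,\frac1n\sum_{u\le n}\Big(\Big(\frac{Cn}{u}\Big)^{F/x}-1\Big)\Big].
\]
When $F\le f_n/(1+\kappa)$, the ratio $F/x$ is bounded away from $1$ and the integrand is at most $C^{F/x}/(1-F/x)-1$. This is bounded, and tends to $0$ pointwise. When $f_n/(1+\kappa)<F\le f_n$ the integrand is $O(n^{\kappa/2})$, and \eqref{eq:rare} applies. So the expectation tends to $0$.

The sum in the proposition never exceeds $n$. The upper limit is therefore at most $6/\sqrt M+e^{-\sqrt M}\le7/\sqrt M$.
\end{proof}

\subsection{Vertices above the threshold}

We first check that a vertex fitter than $f_n$ can reach linear degree before its descendants overwhelm it.

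\begin{lemma}\label{lem:cap}
There is $\delta>0$ such that, for large $n$, all $f\ge f_n$ and all $t\ge0$,
\[
\E\big[D(t\wedge\wt\tau_n)\,\big|\,\wt F=f\big]\ge\tfrac18\,(e^{ft}\wedge\delta n).
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,\frac12)$ with $M\gamma^\kappa/\kappa\le\frac14$. We claim that, for large $n$,
\begin{equation}\label{eq:subcrit}
\E\Big[\sum_{k\le\gamma n}e^{-f_n\theta_k}\Big]=\E\Big[\sum_{k\le\gamma n}\pi_k(f_n/F)\Big]\le\frac12 .
\end{equation}
We use \eqref{eq:pi}, and split according to the value of $y=f_n/F$.
\begin{itemize}
\item If $y\le1-\kappa$, the sum is at most $\pi_n(y)\sum_{k\le\gamma n}(n/k)^{1-\kappa}\le n\pi_n(y)\gamma^\kappa/\kappa$. By \eqref{eq:fn} this case contributes at most $\frac14$.
\item If $1-\kappa<y<1+\kappa$, the sum is $O(n^\kappa)$. By \eqref{eq:rare} this case contributes $o(1)$.
\item If $y\ge1+\kappa$, the sum is at most $1/(y-1)\le1/\kappa$. This case contributes $o(1)$ by bounded convergence.
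\end{itemize}
This proves \eqref{eq:subcrit}, which then also holds with any $f\ge f_n$ in place of $f_n$.

By monotonicity in $t$ we may assume that $e^{ft}\le\delta n$. Prune the process by allowing each vertex other than the root only its first $\lfloor\gamma n\rfloor$ children. Consider the pruned clan of a child of the root, and let $(s_i)$ be its birth times, measured from the birth of that child. Summing \eqref{eq:subcrit} over generations gives $\E[\sum_ie^{-fs_i}]\le2$. The root has children with intensity $fe^{fs}\,ds$. So the expected number of non-root vertices in the pruned process at time $t$ is
\[
\E\Big[\sum_i\big(e^{f(t-s_i)}-1\big)_+\Big]\le2e^{ft}\le2\delta n .
\]
Pruning does not affect the first $\lfloor\gamma n\rfloor$ non-root vertices. Taking $\delta=\gamma/10$, Markov's inequality gives $\P[\wt\tau_n\le t\mid\wt F=f]\le\frac14$ for large $n$. Since $D(t)$ is geometric with mean $e^{ft}$, it is at least $e^{ft}/2$ with probability at least $\frac12$. So $D(t\wedge\wt\tau_n)\ge e^{ft}/2$ with probability at least $\frac14$.
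\end{proof}

The next lemma shows that early positions dominate. For a given $f$, write $y_u=e^{f(\tau_{2n}-\tau_u)}$.

\begin{lemma}\label{lem:early}
For each $\eta>0$ there is $\eps\in(0,1)$ such that, for large $n$ and each fixed $f\ge f_n$, with probability at least $1-n^{-2}$,
\[
\sum_{u\le n}(y_u\wedge\eps n)\le\eta\sum_{u\le n}(y_u\wedge\delta n)+n^{1+\kappa}(1+\log n).
\]
\end{lemma}

\begin{proof}
Let $K$ be a large integer. Apply Proposition \ref{prop:convex}, with $2n$ in place of $n$, for $x=(1-\kappa/2)f$ and $\lambda=(1-\kappa/4)f$. For large $n$, uniformly in $f\ge f_n$, the quantity $B$ is at most a constant $B_0$ that depends only on $\kappa$. Moreover, with probability at least $1-n^{-2}$ the conclusion holds for all $j\in[n^\kappa/K,n]$.

The terms with $y_u\wedge n\le n^{1+\kappa}/u$ contribute at most $n^{1+\kappa}(1+\log n)$. Every other $u$ satisfies $u>n^\kappa$ and $y_u>n^{1+\kappa}/u$, and hence
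\[
2n\,e^{-x(\tau_{2n}-\tau_u)}=2n\,y_u^{-1+\kappa/2}\le2n\,\frac{u}{n^{1+\kappa}}\Big(\frac{n^{1+\kappa}}{u}\Big)^{\kappa/2}\le2u\,n^{-\kappa/2}.
\]
For such $u$, take $j=\lceil u/K\rceil\le 2u/K$, $k=u$ and $l=2n$ in \eqref{eq:convex}. For large $n$ this gives
\[
\frac u2\le C_0B_0\,\frac{2u}{K}\Big(\frac{y_j}{y_u}\Big)^{1-\kappa/4}.
\]
That is, $y_j\ge\Lambda y_u$, where $\Lambda=(K/(4C_0B_0))^{1/(1-\kappa/4)}$. With $\eps=\delta/\Lambda$ we get $y_u\wedge\eps n\le\Lambda^{-1}(y_j\wedge\delta n)$. Each $j$ arises from at most $K$ values of $u$. The lemma follows on choosing $K$ so large that $\Lambda>1$ and $K/\Lambda\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\eta>0$ and take $\eps$ from Lemma \ref{lem:early}. Define $y_u$ using $f=\wt F$, which is independent of $(\tau_u)$. Then
\begin{align*}
\sum_{u\le n}\E\big[(\deg_n(u)\wedge\eps n)\1_{\{F_u>f_n\}}\big]
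&\le\sum_{u\le n}\E\big[(W_u\wedge\eps n)\1_{\{\wt F>f_n\}}\big]+o(n)\\
&\le\sum_{u\le n}\E\big[(y_u\wedge\eps n)\1_{\{\wt F>f_n\}}\big]+o(n)\\
&\le\eta\sum_{u\le n}\E\big[(y_u\wedge\delta n)\1_{\{\wt F>f_n\}}\big]+o(n)\\
&\le8\eta\sum_{u\le n}\E[W_u]+o(n).
\end{align*}
The first line follows from \eqref{eq:graft} and \eqref{eq:rare}. The second follows from $W_u\le D(\tau_{2n}-\tau_u)$ and Jensen's inequality, conditionally on $\wt F$ and $(\tau_u)$. The third uses Lemma \ref{lem:early} and \eqref{eq:rare}, and the fourth uses Lemma \ref{lem:cap}. By Lemma \ref{lem:graft} the last line is at most $48\eta n+o(n)$. The left side is monotone in $\eps$, and $\eta$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:io}}
\label{sec:io}

We assume the conditions of Theorem \ref{thm:io} throughout this section. Let $h(t)=\P[F>1-1/t]$, with $h(0)=1$. Since $\rho<\infty$, we have $\sum_{r\ge0}h(r)<\infty$. Potter's bound \citep[Theorem 1.5.6]{BGT} gives
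\begin{equation}\label{eq:potter}
h(t/y)\le Cy^{\alpha+1}h(t)\qquad\text{for all }t\ge0,\ y\ge1 .
\end{equation}
We realise the fitnesses as $F_u=g(-\log U_u)$, with $U_u$ i.i.d.\ uniform on $(0,1)$. Then $F_u>1-1/t$ if and only if $U_u<h(t)$. We have
\begin{equation}\label{eq:U}
\sum_u\big(uU_u\log^2(u+1)\big)^{-2}<\infty\qquad\text{almost surely,}
\end{equation}
because the $u$th term, truncated at $1$, has mean at most $2/(u\log^2(u+1))$.

Let $\mc F_v$ be generated by the marks $(U_u,Y_u)_{u<v}$. Let $\mc C_v$ be the set of all children of $1,\ldots,v-1$ that are not themselves among $1,\ldots,v-1$. This is the coming generation of \citet{Nerman}. It contains $v$, its birth times are $\mc F_v$-measurable, and given $\mc F_v$ its clans are independent copies of the whole process. For $v\geq2$ define
\[
q_v=e^{-\tau_v}\Big/\sum_{w\in\mc C_v}e^{-\tau_w}.
\]
The sum is finite, because \eqref{eq:pi} gives $\E[\sum_ke^{-\theta_k}]=\rho$ and hence $\E[\sum_ue^{-\tau_u}]=1/(1-\rho)$.

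For $i\in\N$ let $I_i=\{v\in\N: i^2\le\log v<(i+1)^2\}$. Call $v\in I_i$ \emph{good} if $\min_{u<v}U_u\ge1/(v\sqrt i)$. Fix $\eta\in(0,1)$ and, for $v\in I_i$, define
\[
A_v=\Big\{v\text{ is good and }U_v\le\eta q_v\wedge\frac1{vi}\Big\}.
\]

\begin{prop}\label{prop:often}
Almost surely, infinitely many of the events $A_v$ occur.
\end{prop}

\begin{prop}\label{prop:win}
There are constants $C_1$, not depending on $\eta$, and $c_\eta>0$ such that the following holds with $\beta=(1-\rho)^{-1}+2C_1\eta$. Almost surely, for all large $v$ such that $A_v$ occurs,
\[
\P\big[\deg_n(v)>n/\beta\text{ for some }n\ge v\ \big|\ \mc F_v,U_v\big]\ge c_\eta .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:io}, subject to Propositions \ref{prop:often} and \ref{prop:win}]
The lower limit is $0$ by Theorem \ref{thm:criterion}. By \eqref{eq:tau}, vertices of fitness at most $1-\eps$ have degree at most $n^{1-\eps+o(1)}$. Applying \eqref{eq:DO} to $[1-\eps,1]$ and letting $\eps\to0$, we obtain $\limsup_n\Delta_n/n\le1-\rho$.

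Fix $n_0$, and consider the event that $\Delta_n>n/\beta$ for some $n\ge n_0$. By the two propositions, almost surely its conditional probability given $(\mc F_v,U_v)$ is at least $c_\eta$ for infinitely many $v$. By L\'evy's zero-one law the event has probability one. Hence $\limsup_n\Delta_n/n\ge1/\beta$, and we let $\eta\to0$.
\end{proof}

\subsection{The arrival of exceptional vertices}

\begin{proof}[Proof of Proposition \ref{prop:often}]
We first show that, almost surely, for all large $k$,
\begin{equation}\label{eq:slow}
le^{-\tau_l}\ge c\,ke^{-\tau_k}\qquad\text{whenever }k\le l\le ke^{5\sqrt{\log k}} .
\end{equation}
Let $\eps=(\log k)^{-1/2}$. Apply Proposition \ref{prop:convex} with $x=1-2\eps$, $\lambda=1-\eps$, $j=\lceil(\log k)^{2\alpha+5}\rceil$ and $n=k^2$, and apply \eqref{eq:fit} with the same $j$. The exceptional probabilities are summable in $k$.

On $\{F\le x\}$ we have $\lambda-F\ge(1-F)/2$. So $\rho(x,\lambda)\to\rho$ by dominated convergence, and $B=O(1/\eps)$. For large $k$ we have $h(\log k)>j^{-1/2}$, that is, $g(\frac12\log j)>1-1/\log k$. Thus \eqref{eq:fit} gives $\tau_k-\tau_j\le\log k+C$, and
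\[
Bje^{\lambda(\tau_k-\tau_j)}\le C(\log k)^{2\alpha+6}\,k\,e^{-\sqrt{\log k}}=o(k).
\]
Now \eqref{eq:convex} gives $(1-2\eps)(\tau_l-\tau_k)\le\log(2C_0l/k)$. Since $\eps\log(l/k)\le5$, this proves \eqref{eq:slow}.

Let $\bar q_v=e^{-\tau_v}/\sum_{u\ge v}e^{-\tau_u}$, so that $\bar q_v\le q_v$ and $\bar q_v<1$. The product $\prod_v(1-\bar q_v)$ telescopes to $0$, so $\sum_v\bar q_v=\infty$. (This is the Abel--Dini theorem.) Put $w_i=\min_{v\in I_i}v\bar q_v$. For large $i$, \eqref{eq:slow} applies to all $k\in I_{i-1}$ and $l\in I_i$, and gives $k\bar q_k\le Cw_i$. Hence $\sum_{k\in I_{i-1}}\bar q_k\le Ciw_i$, and so
\begin{equation}\label{eq:div}
\sum_i iw_i=\infty .
\end{equation}

Next we show that most of $I_i$ is good. If $v\in I_i$ is not good, then some $u$ satisfies $uU_u<i^{-1/2}$ and $u<v<1/U_u$. By \eqref{eq:U} we have $v/u<1/(uU_u)=O(i^4)$. So, for large $i$, this $u$ lies in $I_{i-1}\cup I_i$, and the values of $v$ that it accounts for have $\sum1/v=O(\log i)$.

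The number of $u\in I_{i-1}\cup I_i$ with $uU_u<i^{-1/2}$ is a sum of independent indicators with mean of order $\sqrt i$. By Chernoff's bound and the Borel--Cantelli lemma it is almost surely $O(\sqrt i)$. Since $\sum_{v\in I_i}1/v\sim2i$, for large $i$ the good $v\in I_i$ satisfy $\sum1/v\ge i$. Therefore
\[
\sum_{v\in I_i}\P[A_v\mid\mc F_v]\ge i\Big(\eta w_i\wedge\frac1i\Big)=(\eta iw_i)\wedge1 .
\]
By \eqref{eq:div} the sum over $i$ diverges. Since $A_v\in\mc F_{v+1}$, the conditional Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{An exceptional vertex takes the condensate}

\begin{proof}[Proof of Proposition \ref{prop:win}]
Let $\psi(t)=e^{-t}\E[N(t)]$. We claim that
\begin{equation}\label{eq:psi}
\int_0^\infty\psi(t)\,dt=\frac1{1-\rho}\qquad\text{and}\qquad\psi(t)\le Ch(t).
\end{equation}
The integral equals $\E[\sum_ue^{-\tau_u}]$, which we computed above. For the bound, let $\chi(s)=\E[Fe^{-(1-F)s}]$ and $\chi_0(s)=e^{-s}$. Counting by generations gives $\psi=\sum_{r\ge0}\chi_0*\chi^{*r}$. The function $\chi$ has integral $\rho$, and by \eqref{eq:potter}
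\[
\chi(s)\le\int_0^\infty e^{-y}h(s/y)\,dy\le Ch(s).
\]
Also $\chi_0\le Ch$. If $r+1$ numbers sum to $t$ then one of them is at least $t/(r+1)$. So the $r$th term of $\psi(t)$ is at most $C(r+1)\rho^{r-1}h(t/(r+1))$. Summing over $r$ with the help of \eqref{eq:potter} proves \eqref{eq:psi}.

Now let $v\in I_i$ and suppose that $A_v$ occurs. Write $t_u=1/(1-F_u)$ and $t=t_v$, and let $\E'$ denote expectation given $(\mc F_v,U_v)$. We observe the process at time $\tau_v+t$. The degree $d$ of $v$ is then geometric with mean $e^{F_vt}=e^{t-1}$. We bound $\E'[N(\tau_v+t)]$ in three parts, noting that $t\to\infty$ as $v\to\infty$ along the events $A_v$.

\medskip\noindent\emph{The clan of $v$.} By \eqref{eq:psi} and dominated convergence, its expected size is
\[
1+\int_0^tF_ve^{F_v(t-s)}e^{s}\psi(s)\,ds=1+F_ve^{t-1}\int_0^te^{s/t}\psi(s)\,ds=\Big(\frac1{1-\rho}+o(1)\Big)e^{t-1}.
\]

\noindent\emph{Other clans of $\mc C_v$, of age at least $t/2$.} We have $h(t)\le U_v\le\eta q_v$. By \eqref{eq:psi} and \eqref{eq:potter}, the expected total size of these clans is at most
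\[
Ch(t)\sum_{w\in\mc C_v}e^{\tau_v+t-\tau_w}=\frac{Ch(t)e^t}{q_v}\le C_1\eta\,e^{t-1},
\]
where $C_1$ is deterministic and does not depend on $\eta$.

\medskip\noindent\emph{Younger clans, and the vertices $1,\ldots,v-1$.} For an integer $0\le r\le t/2$, the number of children of $u<v$ with age in $[r,r+1)$ is at most
\[
\xi_ue^{F_u(\tau_v+t-r-\tau_u)}\le\xi_u\,e^{\tau_v-\tau_u}e^{t-r}e^{-t/(2t_u)}.
\]
Each of these that lies in $\mc C_v$ has a clan of expected size at most $Ce^rh(r)$. Since $\sum_rh(r)<\infty$, the total is at most $Ce^tQ_v$, where
\[
Q_v=\sum_{u<v}\xi_u\,e^{\tau_v-\tau_u}e^{-t/(2t_u)}.
\]
Each term of $Q_v$ is at least $e^{-t/2}$, so also $v-1\le e^tQ_v$.

For $u<v$ we have $U_u<h(t_u/2)$ and $t_u\le t$. So \eqref{eq:potter} gives $U_u/U_v\le C(t/t_u)^{\alpha+1}$. On $A_v$ we also have $U_v/U_u\le i^{-1/2}$ and $U_v\le1/v$. Therefore
\[
e^{-t/(2t_u)}\le C(U_v/U_u)^{24}\le Ci^{-11}(vU_u)^{-2}.
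\]
Almost surely $\max_{u<v}\xi_u=O(i^2)$, and $e^{\tau_v-\tau_u}=O((v/u)^2)$ by \eqref{eq:tau}, and $\sum_{u<v}(uU_u)^{-2}=O(i^8)$ by \eqref{eq:U}. Hence $Q_v=O(1/i)$, and this part contributes $o(e^t)$.

\medskip
Adding the three parts, for large $v$ we have $\E'[\beta d-N(\tau_v+t)]\ge\frac12C_1\eta\,e^{t-1}$. Also $\E'[d^2]\le2e^{2(t-1)}$. By the Cauchy--Schwarz inequality, the conditional probability that $\beta d>N(\tau_v+t)$ is at least $c_\eta=(C_1\eta)^2/(8\beta^2)$. On this event, $n=N(\tau_v+t)$ satisfies $\deg_n(v)>n/\beta$.
\end{proof}

\section{Irregular tails and multiple edges}

Theorem \ref{thm:criterion} characterises the distributions for which $\limsup_n\E[\Delta_n/n]>0$. For the lower limit, our results leave undecided those $F$ for which $g$ is not slowly varying but $\liminf_sg(Ks)/g(s)=1$ for every $K$. Remark \ref{rem:subseq} shows that the lower limit can then be zero. We do not give an exact condition in this case.

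Our results concern the tree, as do those of \citet{DMM}. If each new vertex brings $m\ge2$ edges then clans overlap, and the proof of Lemma \ref{lem:graft} does not apply. The heuristic in Section \ref{sec:outline} does not depend on $m$, and we conjecture that Theorem \ref{thm:criterion} holds unchanged.

\appendix
\section{Appendix}
\label{app}

We prove Lemma \ref{lem:growth}. For part 1 we may assume $H(0)>0$. Let $\Psi(y)=\prod_{r=0}^{p-1}(y+rJ)$. This function is convex on $[0,\infty)$, so for $y>0$ and $0\le z\le J$,
\[
\Psi(y+z)-\Psi(y)\le\frac zJ\big(\Psi(y+J)-\Psi(y)\big)=\frac{pz}{y}\,\Psi(y).
\]
Hence $\Psi(H)$ has drift at most $p\lambda\Psi(H)$, and $e^{-p\lambda t}\Psi(H(t))$ is a non-negative supermartingale. Since $y^p\le\Psi(y)\le(y+pJ)^p$, the claim follows from the maximal inequality.

For part 2, given the past, the time that $A$ spends at $r$ is stochastically at most exponential with rate $xr$. We may therefore couple $A$ to i.i.d.\ standard exponentials $(e_r)$ in such a way that this time is at most $e_r/(xr)$, with equality if the rate is exactly $xA$.

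We have $\log\E[e^{z(e_r-1)}]\le z^2$ for $|z|\le\frac12$, and $\sum_{r\ge p}r^{-2}\le2/p$. Apply the exponential maximal inequality, with parameters $\pm p/4$, to the partial sums of $\sum_{r\ge p}(e_r-1)/r$. With probability at least $1-2e^{-p/8}$ they all lie in $[-1,1]$, and then
\[
\Big|\sum_{r=i}^{i'-1}\frac{e_r}{r}-\log\frac{i'}{i}\Big|\le3\qquad\text{for all }i'\ge i\ge p .
\]
Suppose that $A(t)=i\ge p$ and $A(t+h)=i'<\infty$. Then $xh\le\log((i'+1)/i)+3$, so $i'\ge ie^{xh-4}$. If the rate is exactly $xA$ then also $xh\ge\log(i'/(i+1))-3$, so $i'\le ie^{xh+4}$. \qed

\end{document}
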